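\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Minimax rate of detection for the entropy production of continuously observed diffusions over anisotropic H\"older classes}
\author{Claude}
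\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how weak a violation of detailed balance can be detected from one continuous trajectory $(X_t)_{t\in[0,T]}$ of a stationary diffusion in dimension $d\ge2$. The drift is periodic and unknown, with anisotropic H\"older regularity $\beta_1\le\dots\le\beta_d$, and the violation is measured by the entropy production rate. We prove that the minimax detection threshold is the smaller of $T^{-4\bar\beta/(4\bar\beta+d)}$ and $(T\Lambda_T)^{-\tilde\beta/(2\tilde\beta+1)}$. Here $\bar\beta$ is the harmonic mean of all the indices, $\tilde\beta$ is the harmonic mean of the two smallest, and $\Lambda_T$ equals $\log T$ if $\beta_2<\beta_3$ and $1$ if $\beta_2=\beta_3$. The first rate is that of Gaussian signal detection. The second does not involve the dimension, and in the isotropic case it is the faster one as soon as $d>4\beta+4$. The threshold is attained by an explicit statistic, which also recovers the entropy production up to a constant factor whenever it is detectable.
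\end{abstract}

\section{Introduction}

In this work we determine how long a diffusion has to be observed before it can be told apart from a system at equilibrium. We consider the $d$-dimensional process
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)\,ds+W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion and $b:\R^d\to\R^d$ is an unknown $\Z^d$-periodic drift. We take $X$ stationary on the torus $\T^d$, with invariant density $\mu$. The process is reversible, or satisfies detailed balance, exactly when $b$ is the gradient of a periodic function \cite{Kol}. Its distance from reversibility is the entropy production rate
\begin{equation}\label{eq:sigma}
\sigma(b):=2\int_{\T^d}\Big|b-\frac12\nabla\log\mu\Big|^2\mu\,dx,
\end{equation}
which is the relative entropy per unit time between the process and its time reversal \cite{JQQ}.

Deciding from a trajectory whether $\sigma(b)>0$ is a basic problem of inference in nonequilibrium physics. It is how active processes in living cells are distinguished from thermal motion, see \cite{Bat} and the review \cite{Gne}. Tests of reversibility are also studied in econometrics \cite{DFG}. Most procedures estimate the stationary probability current, on a grid \cite{Bat}, with kernels \cite{LHGF} or on a finite basis \cite{FR}, and the amount of data they need grows quickly with the dimension. The short-time method of \cite{DiT} uses measurements of the forces as well. This raises the question of the smallest entropy production that any method can detect from the trajectory alone, and of its dependence on $d$.

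To our knowledge, neither an optimal rate nor a nonparametric lower bound has been established for this question. The closest results are the following. Nickl and Ray \cite{NR} estimate a sufficiently smooth periodic drift of isotropic regularity $\beta$ at the rate $T^{-\beta/(2\beta+d)}$, up to logarithms. A test based on such an estimator detects entropy production of order $T^{-2\beta/(2\beta+d)}$. In Gaussian white noise, the minimax threshold for a squared $L^2$ distance is $T^{-4\beta/(4\beta+d)}$, see \cite{IS}. Dalalyan and Rei{\ss} \cite{DR} approximate multidimensional diffusions locally by white noise, but only for gradient drifts of high regularity. Brutsche and Rohde \cite{BR} construct sharp tests for the drift of a scalar diffusion, and discuss extensions to higher dimension.

Our starting point is the work of Amorino and Gloter \cite{AG} on the estimation of the invariant density. Their variance bounds rest on the following fact. During one visit to a box with sides $h_1\le\dots\le h_d$, a diffusion spends there a time of order
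\begin{equation}\label{eq:sojourn}
h_1h_2\big(1+\log(h_3/h_2)\big).
\end{equation}
Only the two shortest sides matter, except that every scale between $h_2$ and $h_3$ makes the same contribution. They prove that the logarithm is unavoidable by spreading a bump evenly over these scales. We use both ideas, with their roles exchanged: \eqref{eq:sojourn} gives our lower bound, and the even spreading over scales gives our test.

Let $b$ have H\"older regularity $\beta_i$ in direction $i$, with $\beta_1\le\dots\le\beta_d$. We show that, for every $d\ge2$ and all $\beta_i>0$, the minimax detection threshold is
\begin{equation}\label{eq:rate}
\eps_T:=\min\Big\{T^{-\frac{4\bar\beta}{4\bar\beta+d}},\ (T\Lambda_T)^{-\frac{\tilde\beta}{2\tilde\beta+1}}\Big\},
\qquad
\Lambda_T:=\begin{cases}\log T&\text{if }\beta_2<\beta_3,\\ 1&\text{if }\beta_2=\beta_3,\end{cases}
\end{equation}
where
\[
\frac1{\bar\beta}:=\frac1d\sum_{i=1}^d\frac1{\beta_i},\qquad \frac1{\tilde\beta}:=\frac12\Big(\frac1{\beta_1}+\frac1{\beta_2}\Big),
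\]
and $\beta_3:=\infty$ if $d=2$. More precisely, we construct a statistic $\hat\sigma_T$ such that, with probability at least $1-\alpha$,
\[
C^{-1}\sigma(b)-C_\alpha\eps_T\le\hat\sigma_T\le C\sigma(b)+C_\alpha\eps_T,
\]
and we prove that no test does much better than guessing when the entropy production is a small multiple of $\eps_T$. In the isotropic case,
\[
\eps_T=\begin{cases}T^{-\frac{4\beta}{4\beta+d}}&\text{for }d\le4\beta+4,\\ T^{-\frac{\beta}{2\beta+1}}&\text{for }d\ge4\beta+4.\end{cases}
\]
The exponent therefore stops deteriorating at dimension $4\beta+4$. Beyond it, the white noise model predicts the wrong rate. The two roughest directions, which drop out of the rate in \cite{AG}, are then the only ones that remain in the exponent.

The second rate is reached at scales that the path almost never visits twice, so that the drift cannot be estimated there. The difficulty is that the gradient part of $b$ is unknown and may be much larger than the part to be detected. Kolmogorov's criterion would remove it by comparing a closed loop with its reversal, but a Brownian path has no loops when $d\ge4$. We imitate a loop by reweighting a fixed number of steps before and after a short piece of the path. This suppresses the gradient part to any prescribed polynomial order, and costs only a constant in the variance. The device is close in spirit to regeneration for Markov chains \cite{Num}, but needs no knowledge of the transition kernel. The split-sample quadratic statistic and the prior with random signs that we also use are classical \cite{BiRi,IS}.

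The paper is organized as follows. Section \ref{s:model} presents the model. In Section \ref{s:upper} we construct the statistic and state the upper bounds, and in Section \ref{s:lower} we state the lower bound. The proofs are in Sections \ref{s:pupper} and \ref{s:plower}. Standard facts about the process are proved in the appendix.

\section{Model Assumptions}\label{s:model}

We observe $(X_t)_{t\in[0,T]}$, solution to \eqref{eq:model}, in dimension $d\ge2$. We write $\mathbf e_1,\dots,\mathbf e_d$ for the canonical basis and $\chi_\kappa(y):=e^{2\pi\mathrm i\kappa\cdot y}$. For a periodic $f$, $\|f\|_2$ is the norm in $L^2(\T^d)$ and $\hat f(k)$, $k\in\Z^d$, are the Fourier coefficients.

\begin{definition}\label{def:class}
Let $0<\beta_1\le\dots\le\beta_d$, $L>0$, and let $r_i$ be the largest integer strictly smaller than $\beta_i$. The class $\Sigma=\Sigma(\beta,L)$ consists of the $\Z^d$-periodic maps $b:\R^d\to\R^d$ such that, for all $i$ and all $t\in\R$,
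\[
\max_{0\le r\le r_i}\|\partial_i^rb\|_\infty\le L,\qquad
\|\partial_i^{r_i}b(\cdot+t\mathbf e_i)-\partial_i^{r_i}b\|_\infty\le L|t|^{\beta_i-r_i}.
\]
\end{definition}

As $b$ is bounded, \eqref{eq:model} has a weak solution which is unique in law. The constants $c,C>0$ may change from line to line and depend only on $(d,\beta,L)$, unless an index says otherwise.

\begin{lemma}\label{l:basic}
The following holds for every $b\in\Sigma$.
\begin{enumerate}
\item[(i)] The process on $\T^d$ has a unique invariant law. Its density $\mu$ is of class $\mathcal C^1$, with $c\le\mu\le C$ and $\|\nabla\mu\|_\infty\le C$.
\item[(ii)] Its transition kernel satisfies $\sup_x\|P_t(x,\cdot)-\mu\|_{TV}\le Ce^{-ct}$. For the stationary process and periodic $f$, $|\Cov(f(X_0),f(X_t))|\le Ce^{-ct}\|f\|_2^2$.
\item[(iii)] Set $u:=\frac12\nabla\log\mu$ and $v:=b-u$. The time reversal of the stationary process is a stationary diffusion with drift $u-v$.
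\item[(iv)] For $0<h\le1$ and every $i$, $\sum_{|k_i|>1/h}|\hat b(k)|^2\le Ch^{2\beta_i}$.
\end{enumerate}
\end{lemma}

From now on $X_0\in[0,1)^d$ has density $\mu$, and $\PP_b$ is the law of the observation. The stationary current $J:=\mu v=\mu b-\frac12\nabla\mu$ is divergence free. Hence $\int u\cdot J=0$, and
\begin{equation}\label{eq:sigmaJ}
\sigma(b)=2\int|v|^2\mu=2\int b\cdot J,\qquad \|v\|_2^2+\|J\|_2^2\le C\sigma(b).
\end{equation}
For $\xi\in\mathbb C^d$ and a frequency $k\ne0$, we denote by $\xi^\perp$ the component of $\xi$ orthogonal to $k$. For $k=0$ we set $\xi^\perp=\xi$. Since $u$ is a gradient, $\hat b(k)^\perp=\hat v(k)^\perp$. For $\cN\subset\Z^d$ we put
\[
\|J\|^2_{\cN}:=\sum_{k\in\cN}|\hat J(k)|^2,\qquad \|v^\perp\|^2_{\cN}:=\sum_{k\in\cN}|\hat v(k)^\perp|^2.
\]

\section{Estimator and upper bounds}\label{s:upper}

With $\eps_T$ as in \eqref{eq:rate}, define the bandwidths and the set of frequencies
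\[
h_i:=\eps_T^{1/(2\beta_i)},\qquad \cN:=\{k\in\Z^d:\ |k_i|\le1/h_i\text{ for all }i\}.
\]
Then $h_1\le\dots\le h_d$, and the definition of $\eps_T$ says that
\begin{equation}\label{eq:balance}
\max\Big\{\eps_T^2\,T^2\prod_{i=1}^dh_i,\ \ \eps_T^2\,T\Lambda_T\,h_1h_2\Big\}=1.
\end{equation}
We speak of the \emph{volume regime} when the first term equals $1$, and of the \emph{sojourn regime} otherwise. Comparing exponents, for large $T$ the sojourn regime requires $\sum_{i\ge3}1/\beta_i\ge4+1/\beta_1+1/\beta_2$, and thus $d\ge5$.

The estimator is $\hat\sigma_T:=U_T+V_T$. The statistic $U_T$ treats a set of frequencies $\cN_0\subset\cN$, and $V_T$ treats $\cN_1:=\cN\setminus\cN_0$. In the volume regime we take $\cN_0:=\cN$ and $V_T:=0$. In the sojourn regime we take
\[
\ell_0:=\max(h_3,T^{-1/d}),\qquad \cN_0:=\{k\in\cN:\ |k|<1/\ell_0\}.
\]

\subsection{The global statistic}

Let $(\varphi_r)$ be an orthonormal basis of the real divergence free trigonometric vector fields with frequencies in $\cN_0$, constants included. We set
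\[
U_T:=\sum_r\Big(\frac3T\int_0^{T/3}\varphi_r(X_t)\cdot dX_t\Big)\Big(\frac3T\int_{2T/3}^{T}\varphi_r(X_t)\cdot dX_t\Big).
\]

\subsection{The local statistic}

This subsection concerns the sojourn regime. There $h_1^{-2}\le T^{1/\beta_1}$, and $\ell_0\le T^{-\gamma}$ for some $\gamma=\gamma(d,\beta)>0$. We can therefore fix an integer $M\ge3$, depending only on $(d,\beta)$, such that
\begin{equation}\label{eq:M}
h_1^{-2}\ell_0^{2M-4}\le 1/T.
\end{equation}
A constant $\tau\in(0,1]$ with $1/\tau\in\mathbb N$ will be fixed in Lemma \ref{l:response}.

\medskip\noindent$\bullet$ \emph{The loop functional.}
Let $S:=2M+\tau$. Put $t_p:=p$ for $0\le p\le M$ and $t_p:=p-1+\tau$ for $M<p\le2M+1$. Thus $[0,S]$ is cut into $M$ unit steps, one short step $[M,M+\tau]$, and $M$ more unit steps. Let $D:=[-\frac12,\frac12]^d$ and let $G$ be the standard Gaussian density on $\R^d$. For a path $(w_s)_{s\in[0,S]}$ with $w_0=0$, define the bounded weight
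\[
\Gamma(w):=\prod_{p=1}^{2M+1}\1_D(w_{t_p})\prod_{p\ne M+1}\frac1{G(w_{t_p}-w_{t_{p-1}})}.
\]
For a smooth divergence free field $\phi$ supported in $[-\frac14,\frac14]^d$, define
\begin{equation}\label{eq:F}
F_\phi(w):=\Gamma(w)\int_M^{M+\tau}\phi(w_s)\circ dw_s.
\end{equation}
The line integral is the limit in probability of trapezoidal sums, and it is defined almost surely under any law absolutely continuous with respect to Wiener measure. It changes sign when the path is reversed. It equals the It\^o integral because $\dv\phi=0$.

Let $\theta(y):=\prod_i\theta_0(y_i)$, where $\theta_0\ge0$ is smooth, even, not identically zero and supported in $[-\frac14,\frac14]$. For $q\in\Z^d$ and $i<i'$ set
\[
\phi_{q,i,i'}:=\frac{\partial_{i'}(\theta\chi_q)\,\mathbf e_i-\partial_i(\theta\chi_q)\,\mathbf e_{i'}}{1+|q|}.
\]
Let $\cF_q$ be the list of the real and imaginary parts of these fields, for $i<i'$. Let $\cF$ be the disjoint union of the lists $\cF_q$. The fields in $\cF$ are divergence free and uniformly bounded.

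\medskip\noindent$\bullet$ \emph{Scales and weights.}
Let $\varrho:=\sqrt{\tau/(2S)}$ and $\ell_j:=\varrho^j\ell_0$. Let $j_*$ be the smallest $j\ge0$ with $\ell_j\le\sqrt{h_2h_3}$, and let $n$ be the number of $j\le j_*$ with $\ell_j\le h_3$. Since $\ell_0\ge h_3$,
\begin{equation}\label{eq:n}
\ell_{j_*}\ge\varrho\sqrt{h_2h_3},\qquad n\asymp1+\log(h_3/h_2)\asymp\Lambda_T.
\end{equation}
For $0\le j\le j_*$ and $\phi\in\cF_q$, define
\begin{equation}\label{eq:weights}
c_{j,\phi}:=\1\Big\{|q|\le\frac1\varrho+\sqrt d\Big\}+\frac1n\,\1\Big\{\ell_j\le h_3\text{ and }|q_i|\le\frac{\ell_j}{h_i}+\frac12\text{ for all }i\Big\}.
\end{equation}
The second term shares the work equally among $n$ scales between $h_2$ and $h_3$. It is the counterpart of the logarithmic bump of \cite{AG}.

\medskip\noindent$\bullet$ \emph{Windows.}
Let $\Delta:=2S\ell_0^2$ and $m:=\lfloor T/\Delta\rfloor$. Cut $[0,m\Delta]$ into consecutive intervals of length $2S\ell_j^2$, called windows of level $j$. For such a window $I$, with midpoint $t$, consider the rescaled future and past
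\[
w^\pm_s:=\frac{X_{t\pm\ell_j^2s}-X_t}{\ell_j},\qquad s\in[0,S],
\]
and set
\begin{equation}\label{eq:V}
\zeta_I:=-\sum_{\phi\in\cF}c_{j,\phi}F_\phi(w^+)F_\phi(w^-),\qquad
V_T:=\sum_{j=0}^{j_*}\frac{\varrho^{2j}}{m\,\ell_j^2}\sum_{I\text{ of level }j}\zeta_I.
\end{equation}
There are $m\varrho^{-2j}$ windows of level $j$. The times $t\pm\ell_j^2t_p$ cut $I$ into steps. As $2S\ell_{j+1}^2=\tau\ell_j^2$, each step is a union of windows of level $j+1$.

\subsection{Upper bounds}

\begin{theorem}\label{th:upper}
Let $d\ge2$. There is $C>0$ with the following property. For every $\alpha\in(0,1)$ there exist $C_\alpha$ and $T_\alpha$ such that, for $T\ge T_\alpha$,
\[
\inf_{b\in\Sigma}\PP_b\Big(C^{-1}\sigma(b)-C_\alpha\eps_T\le\hat\sigma_T\le C\sigma(b)+C_\alpha\eps_T\Big)\ge1-\alpha.
\]
\end{theorem}

In particular, the test that rejects reversibility when $\hat\sigma_T>C_\alpha\eps_T$ has level $\alpha$. Its power is at least $1-\alpha$ at every $b$ with $\sigma(b)>2CC_\alpha\eps_T$. The theorem follows from the next three propositions, which hold uniformly in $b\in\Sigma$ for large $T$.

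\begin{proposition}\label{p:global}
With probability at least $1-\alpha/2$, we have $\big|U_T-\|J\|_{\cN_0}^2\big|\le\frac12\|J\|^2_{\cN_0}+C_\alpha\eps_T$.
\end{proposition}

\begin{proposition}\label{p:mean}
In the sojourn regime,
\[
c\|v^\perp\|^2_{\cN_1}-C\ell_0\,\sigma(b)-\frac CT\le\E_b[V_T]\le C\sigma(b)+\frac CT.
\]
\end{proposition}

\begin{proposition}\label{p:var}
In the sojourn regime, $\displaystyle\Var_b(V_T)\le\frac{C}{T\,n\,h_1h_2}\le C\eps_T^2$.
\end{proposition}

The error terms in Proposition \ref{p:mean} do not involve the size of the gradient part $u$ beyond a remainder $C/T$. This is the purpose of the weight $\Gamma$.

\section{Lower bounds}\label{s:lower}

For $\eps>0$ we define the minimax risk of testing
\[
\mathcal R_T(\eps):=\inf_{\psi}\Big\{\sup_{b\in\Sigma:\,\sigma(b)=0}\E_b[\psi]+\sup_{b\in\Sigma:\,\sigma(b)\ge\eps}\E_b[1-\psi]\Big\},
\]
where $\psi$ ranges over all tests based on $(X_t)_{t\in[0,T]}$.

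\begin{theorem}\label{th:lower}
Let $d\ge2$. For every $\alpha\in(0,1)$ there exist $c_\alpha>0$ and $T_\alpha$ such that $\mathcal R_T(c_\alpha\eps_T)\ge1-\alpha$ for $T\ge T_\alpha$.
\end{theorem}

Theorems \ref{th:upper} and \ref{th:lower} together identify the threshold, including its logarithmic factor.

\begin{corollary}
Let $\eps'_T>0$. If $\eps'_T/\eps_T\to\infty$, then $\mathcal R_T(\eps'_T)\to0$. If $\eps'_T/\eps_T\to0$, then $\mathcal R_T(\eps'_T)\to1$.
\end{corollary}

\begin{remark}
Any estimator of $\sigma(b)$ yields a test. By Theorem \ref{th:lower}, none has an error $o(\eps_T)$ in probability uniformly over $\Sigma$. In particular, uniformly $\sqrt T$-consistent estimation of the entropy production is impossible when $\bar\beta<d/4$. Theorem \ref{th:upper} allows a multiplicative error, so we do not claim the minimax rate for estimation with a purely additive error. We also stress that it is the exponent in the sojourn regime which is free of $d$. The constants do depend on $d$.
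\end{remark}

\section{Proofs of the upper bounds stated in Section \ref{s:upper}}\label{s:pupper}

\subsection{Properties of the loop functional}

For a bounded drift $f$ on $\R^d$, let $E^f_y$ be the expectation for the solution of $dw_s=f(w_s)\,ds+dB_s$ started at $y$. We omit $y$ when $y=0$. Let $L^f_s$ be the Girsanov density with respect to Wiener measure. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:girs}
E^0_y|L^f_s-1|^p\le C_p\|f\|_\infty^p\qquad\text{for }s\le S,\ p\ge2,\ \|f\|_\infty\le2.
\end{equation}
We write $Z_f:=\int_0^Sf(w_s)\cdot dw_s$ and
\[
\Theta_\phi(f):=E^f[F_\phi],\qquad \cB_\phi(f):=E^0[F_\phi Z_f].
\]
The linear form $\cB_\phi$ is extended to complex fields. Until $\tau$ is fixed in Lemma \ref{l:response}, the constants do not depend on $\tau$.

\begin{lemma}\label{l:bessel}
The matrix $(E^0[F_\phi F_{\phi'}])_{\phi,\phi'\in\cF}$ has operator norm at most $C$. Consequently, $\sum_{\phi\in\cF}|E^0[F_\phi R]|^2\le CE^0|R|^2$ for every square integrable $R$.
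\end{lemma}

\begin{proof}
The map $\phi\mapsto F_\phi$ is linear, $\Gamma$ is bounded, and $w_s$ has a bounded density for $s\ge1$. The It\^o isometry gives $E^0F_\phi^2\le C\int|\phi|^2$. Each component of $\phi_{q,i,i'}$ is a combination of $\theta\chi_q$ and $(\partial_l\theta)\chi_q$, $l\le d$, with bounded coefficients. As the $\chi_q$ are orthonormal on $D$, we get $\int|\sum_\phi a_\phi\phi|^2\le C\sum_\phi a_\phi^2$. This proves the first claim, and the second follows by duality.
\end{proof}

The next lemma shows that $F_\phi$ behaves like a circulation along a closed loop.

\begin{lemma}\label{l:gradient}
Let $\phi\in\cF$.
\begin{enumerate}
\item[(i)] If $f=\nabla\Psi$ with $\Psi\in\mathcal C^1(\R^d)$ and $\|f\|_\infty\le\delta\le1$, then $|\Theta_\phi(f)|\le C\delta^{M-1}$.
\item[(ii)] $E^0[F_\phi\mid w_S]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Psi(0)=0$. The diffusion with drift $f$ is symmetric with respect to $\nu(dy):=e^{2\Psi(y)}dy$, and $e^{2\Psi}\asymp1$ on $D$. On $L^2(D,\nu)$ define
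\[
\mathsf Kg(y):=E^f_y\Big[\frac{(\1_Dg)(w_1)}{G(w_1-y)}\Big],\qquad
\mathsf Ag(y):=E_y^f\Big[(\1_Dg)(w_\tau)\int_0^\tau\phi(w_s)\circ dw_s\Big].
\]
By the Markov property, $\Theta_\phi(f)=(\mathsf K^M\mathsf A\,\mathsf K^M\1)(0)$. Reversing time under the symmetric measure shows that $\mathsf K$ is self-adjoint and that $\mathsf A$ is antisymmetric. The Cauchy--Schwarz inequality and the invariance of $\nu$ give $\|\mathsf A\|\le C$.

When $f=0$, the operator $\mathsf K$ maps $g$ to the constant $\int_Dg\,dy$. Hence, for bounded $g$,
\[
E^0[F_\phi\,g(w_S)]=\langle\1,\mathsf A\1\rangle\int_Dg\,dy=0,
\]
which proves (ii).

For general $f$, \eqref{eq:girs} and the Cauchy--Schwarz inequality give, for all $y\in D$,
\[
\Big|\mathsf Kg(y)-\int_Dg\,dy'\Big|=\Big|E^0_y\Big[(L^f_1-1)\frac{(\1_Dg)(w_1)}{G(w_1-y)}\Big]\Big|\le C\delta\|g\|_{L^2(D,\nu)}.
\]
This has two consequences. First, $\mathsf Kg(0)=\langle g_0,g\rangle$ for some $g_0$ with $\|g_0\|\le C$. Second, $\mathsf K$ is Hilbert--Schmidt and lies within $C\delta$ of an operator of rank one. All its eigenvalues except one thus have modulus at most $C\delta$. Let $g_1$ be a unit eigenvector for an eigenvalue of largest modulus. Then both $\mathsf K^{M-1}g_0$ and $\mathsf K^M\1$ are bounded multiples of $g_1$, up to errors of norm at most $C\delta^{M-1}$. Since $\langle g_1,\mathsf Ag_1\rangle=0$, we obtain
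\[
|\Theta_\phi(f)|=|\langle\mathsf K^{M-1}g_0,\mathsf A\,\mathsf K^M\1\rangle|\le C\delta^{M-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:linear}
Let $f$ be as in Lemma \ref{l:gradient}(i), and let $g$ be a Borel field with $\|g\|_\infty\le\delta$. For every finite nonempty $\cF'\subset\cF$,
\[
\sum_{\phi\in\cF'}|\Theta_\phi(f+g)-\cB_\phi(g)|^2\le C\delta\,E^0\!\int_0^S|g(w_s)|^2ds+C\,\#\cF'\,\delta^{2M-2}.
\]
Moreover, $\cB_\phi$ vanishes on bounded continuous gradient fields.
\end{lemma}

\begin{proof}
Let $Z_s:=\int_0^sg(w_r)\cdot dw_r$ and $R_s:=L^{f+g}_s-L^f_s-Z_s$. Then
\[
\Theta_\phi(f+g)-\cB_\phi(g)=\Theta_\phi(f)+E^0[F_\phi R_S].
\]
By Lemmas \ref{l:bessel} and \ref{l:gradient}, it is enough to bound $E^0R_S^2$. We have
\[
dR_s=\big[(L_s^{f+g}-1)\,g(w_s)+(R_s+Z_s)\,f(w_s)\big]\cdot dw_s,
\]
so that the It\^o isometry and Gronwall's lemma give
\[
E^0R_S^2\le CE^0\!\int_0^S(L^{f+g}_s-1)^2|g(w_s)|^2ds+C\delta^2E^0\!\int_0^S|g(w_s)|^2ds.
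\]
Now use $x^2\le\delta+\delta^{-2M}x^{4M+2}$ with $x=L_s^{f+g}-1$. By \eqref{eq:girs}, the first term is at most $C\delta E^0\int_0^S|g(w_s)|^2ds+C\delta^{2M}$. This proves the inequality.

Finally, let $g$ be a bounded continuous gradient. The inequality, applied with $f=0$, gives $\Theta_\phi(\delta g)=\delta\cB_\phi(g)+O(\delta^{3/2})$ as $\delta\to0$. Lemma \ref{l:gradient} gives $\Theta_\phi(\delta g)=O(\delta^2)$, because $M\ge3$. Hence $\cB_\phi(g)=0$.
\end{proof}

\begin{lemma}\label{l:response}
One can fix $\tau$, depending only on $d$, $M$ and $\theta$, so that the following holds for all $\kappa\in\R^d$ and $\xi\in\mathbb C^d$.
\begin{enumerate}
\item[(i)] If $|\kappa|\ge1$ and $q\in\Z^d$ satisfies $|q-\kappa|_\infty\le\frac12$, then $\sum_{\phi\in\cF_q}|\cB_\phi(\xi\chi_\kappa)|^2\ge c|\xi^\perp|^2$. Here $\xi^\perp$ is the component of $\xi$ orthogonal to $\kappa$.
\item[(ii)] $\sum_{\phi\in\cF}|\cB_\phi(\xi\chi_\kappa)|^2\le C|\xi|^2$.
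\item[(iii)] For each $\phi\in\cF$, $\sum_{j\ge0}|\cB_\phi(\xi\chi_{\varrho^j\kappa})|^2\le C|\xi|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\bullet$ We first show that, for $\phi\in\cF$ and bounded $g$,
\begin{equation}\label{eq:resp}
\Big|\cB_\phi(g)-\tau\int\phi\cdot g\Big|\le Ce^{-c/\tau}\|g\|_\infty.
\end{equation}
Write $\Gamma=\Gamma_1\1_D(w_{M+\tau})\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ collect the factors of the first and of the last $M$ steps. Under Wiener measure weighted by $\Gamma_1$, the point $w_M$ is uniform on $D$. The conditional mean of $\Gamma_2$ given the path up to time $M+\tau$ is $1$. Let $\mathsf A$ be as in the proof of Lemma \ref{l:gradient} with $f=0$, and let $Y:=\int_0^\tau\phi(w_s)\cdot dw_s$.

If $Y\ne0$ and $w_\tau\notin D$, then the oscillation of the path on $[0,\tau]$ is at least $\frac14$. This event has probability at most $Ce^{-c/\tau}$. As $E^0_yY=0$, we get
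\[
|\mathsf A\1(y)|=|E^0_y[Y\1_{D^c}(w_\tau)]|\le Ce^{-c/\tau}.
\]
Split $Z_g=Z^{(1)}+Z^{(2)}+Z^{(3)}$ according to the intervals $[0,M]$, $[M,M+\tau]$ and $[M+\tau,S]$. The contribution of $Z^{(1)}$ to $\cB_\phi(g)$ is $E^0[\Gamma_1Z^{(1)}\mathsf A\1(w_M)]$. The contribution of $Z^{(3)}$ is $\langle\1,\mathsf A\eta\rangle=-\langle\mathsf A\1,\eta\rangle$, where $\eta(y):=E^0[\Gamma_2Z^{(3)}\mid w_{M+\tau}=y]$ is bounded on $D$ by $C\|g\|_\infty$. Both are bounded by the right hand side of \eqref{eq:resp}. The contribution of $Z^{(2)}$ is
\[
\int_DE^0_y\Big[\1_D(w_\tau)\,Y\int_0^\tau g(w_s)\cdot dw_s\Big]dy.
\]
Removing the indicator costs at most $Ce^{-c/\tau}\|g\|_\infty$, by the oscillation bound. What remains is $\int_D\int_0^\tau E^0_y[(\phi\cdot g)(w_s)]\,ds\,dy$. Extending the integral in $y$ to $\R^d$ has the same cost and gives $\tau\int\phi\cdot g$. This proves \eqref{eq:resp}.

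$\bullet$ Proof of (i). The field $\kappa\chi_\kappa$ is a gradient, so by Lemma \ref{l:linear} we may assume that $\xi=\xi^\perp$. An integration by parts and Lagrange's identity give
\[
\sum_{i<i'}\Big|\int\overline{\phi_{q,i,i'}}\cdot\xi\chi_\kappa\Big|^2=\frac{4\pi^2|\kappa|^2|\xi|^2}{(1+|q|)^2}\Big|\int\theta\chi_{\kappa-q}\Big|^2\ge c|\xi|^2.
\]
For the last inequality we used $|\kappa|\ge1$, and $\cos(2\pi xy)\ge\cos(\pi/4)$ for $|x|\le\frac12$, $|y|\le\frac14$. By \eqref{eq:resp}, the square root of the sum in (i) is at least $(c\tau-Ce^{-c/\tau})|\xi|$. We fix $\tau$ so small that this factor is positive.

$\bullet$ Point (ii) is Lemma \ref{l:bessel} with $R=Z_{\xi\chi_\kappa}$.

$\bullet$ Proof of (iii). Put $\kappa_j:=\varrho^j\kappa$. Constant fields are gradients on $\R^d$, so
\[
|\cB_\phi(\xi\chi_{\kappa_j})|=|\cB_\phi(\xi(\chi_{\kappa_j}-1))|\le C|\kappa_j||\xi|.
\]
This handles the indices with $|\kappa_j|\le1$. For two distinct indices with $|\kappa_j|,|\kappa_{j'}|>1$, we have $|\kappa_j-\kappa_{j'}|\ge\frac12\varrho^{-|j-j'|}$, because $\varrho\le\frac12$. Therefore
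\[
E^0\big[Z_{\xi\chi_{\kappa_j}}\overline{Z_{\xi\chi_{\kappa_{j'}}}}\big]=|\xi|^2\int_0^Se^{-2\pi^2|\kappa_j-\kappa_{j'}|^2s}ds\le C|\xi|^2\varrho^{2|j-j'|},
\]
and this bound also holds for $j=j'$. The Gram matrix of these variables thus has norm at most $C|\xi|^2$. Since $E^0F_\phi^2\le C$, (iii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:global}}

\begin{proof}
Let $\varphi$ be a smooth periodic divergence free field. Then $\int\varphi\cdot\nabla\mu=0$, so the mean of $\frac3T\int_0^{T/3}\varphi(X_t)\cdot dX_t$ is $\int\varphi\cdot J$. Its variance is at most $C\|\varphi\|_2^2/T$, by the It\^o isometry for the martingale part and by Lemma \ref{l:basic}(ii) for the drift part. Thus $U_T$ is the scalar product of two vectors with the same mean, of norm $\|J\|_{\cN_0}$, and with covariance matrices of operator norm at most $C/T$.

By Lemma \ref{l:basic}(ii), the joint law of the two vectors is within $Ce^{-cT}$ of the product law in total variation. Under the product law, $U_T$ has mean $\|J\|^2_{\cN_0}$ and variance at most
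\[
C\|J\|_{\cN_0}^2/T+C\,\#\cN_0/T^2.
\]
In the volume regime, $\#\cN_0/T^2\le C\eps_T^2$ by \eqref{eq:balance}. In the sojourn regime, $\#\cN_0\le CT$ and $\eps_T^2\ge c/T$, so the same bound holds. We conclude with Chebyshev's inequality and the bound $A\|J\|_{\cN_0}/\sqrt T\le\frac12\|J\|^2_{\cN_0}+A^2/T$, noting that $1/T\le\eps_T$.
\end{proof}

\subsection{Proof of Proposition \ref{p:mean}}

\begin{proof}
$\bullet$ \emph{One level.} Let $I$ be a window of level $j$ with midpoint $t$, and write $\ell=\ell_j$. For $x\in\T^d$ put
\[
u_x(y):=\ell\,u(x+\ell y),\qquad v_x(y):=\ell\,v(x+\ell y).
\]
These fields are bounded by $\delta:=C\ell$, which is less than $1$ for large $T$, and $u_x$ is a gradient. Given $X_t=x$ modulo $\Z^d$, the paths $w^+$ and $w^-$ are independent by the Markov property. By Lemma \ref{l:basic}(iii) they are diffusions with drifts $u_x+v_x$ and $u_x-v_x$. Hence
\[
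\E_b[\zeta_I]=-\int_{\T^d}\sum_\phi c_{j,\phi}\,\Theta_\phi(u_x+v_x)\,\Theta_\phi(u_x-v_x)\,\mu(x)\,dx.
\]
Write $\Theta_\phi(u_x\pm v_x)=\pm\cB_\phi(v_x)+e^\pm_\phi(x)$. For real numbers $B,e^+,e^-$ we have
\[
\tfrac12B^2-\tfrac12\big((e^+)^2+(e^-)^2\big)\le(B+e^+)(B-e^-)\le2B^2+(e^+)^2+(e^-)^2.
\]
The weights $c_{j,\phi}$ are at most $2$, and at most $Ch_1^{-2}$ of them are nonzero. Moreover, $\int_{\T^d}E^0|v_x(w_s)|^2dx=\ell^2\|v\|_2^2$. Lemma \ref{l:linear} therefore gives
\begin{equation}\label{eq:err}
\ell^{-2}\int_{\T^d}\sum_\phi c_{j,\phi}\,e_\phi^\pm(x)^2dx\le C\ell\|v\|_2^2+Ch_1^{-2}\ell^{2M-4}.
\end{equation}
The map sending a periodic field $v$ to the function $x\mapsto\cB_\phi(v_x)$ is bounded on $L^2(\T^d)$. It sends $\xi\chi_k$ to $\ell\,\cB_\phi(\xi\chi_{\ell k})\chi_k$. By Parseval's identity,
\begin{equation}\label{eq:pars}
\ell^{-2}\int_{\T^d}\cB_\phi(v_x)^2dx=\sum_{k\in\Z^d}|\cB_\phi(\hat v(k)\chi_{\ell k})|^2.
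\end{equation}

$\bullet$ \emph{Sum over the levels.} Set
\[
\mathfrak m(k):=\sum_{j=0}^{j_*}\sum_\phi c_{j,\phi}\,|\cB_\phi(\hat v(k)\chi_{\ell_jk})|^2.
\]
The scales decrease geometrically. By \eqref{eq:M} and \eqref{eq:sigmaJ}, the right hand sides of \eqref{eq:err} add up to at most $\mathrm{Err}:=C\ell_0\sigma(b)+C/T$. Using \eqref{eq:pars} and $c\le\mu\le C$, we obtain
\begin{equation}\label{eq:two}
c\sum_k\mathfrak m(k)-C\,\mathrm{Err}\le\E_b[V_T]\le C\sum_k\mathfrak m(k)+C\,\mathrm{Err}.
\end{equation}

$\bullet$ \emph{Upper bound on $\mathfrak m$.} The first term in \eqref{eq:weights} involves a bounded number of fields, to which we apply Lemma \ref{l:response}(iii). The second involves $n$ levels with weight $1/n$, to which we apply Lemma \ref{l:response}(ii). This gives $\mathfrak m(k)\le C|\hat v(k)|^2$ for every $k$.

$\bullet$ \emph{Lower bound on $\mathfrak m$.} Let $k\in\cN_1$, so that $\ell_0|k|\ge1$. Let $q_j$ be an integer point nearest to $\ell_jk$.

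If $\ell_{j_*}|k|<1$, take the largest $j$ with $\ell_j|k|\ge1$. Then $\ell_j|k|<1/\varrho$, so $c_{j,\phi}\ge1$ on $\cF_{q_j}$.

If $\ell_{j_*}|k|\ge1$, then $\ell_j|k|\ge1$ for all $j\le j_*$. Since $|k_i|\le1/h_i$ for all $i$, we have $c_{j,\phi}\ge1/n$ on $\cF_{q_j}$ for each of the $n$ levels with $\ell_j\le h_3$.

In both cases Lemma \ref{l:response}(i) gives $\mathfrak m(k)\ge c|\hat v(k)^\perp|^2$. The proposition follows from \eqref{eq:two} and \eqref{eq:sigmaJ}.
\end{proof}

\subsection{Proof of Proposition \ref{p:var}}

\begin{proof}
Write $V_T=\frac1m\sum_{r=0}^{m-1}V^{(r)}$, where $V^{(r)}$ is the sum of the terms $\varrho^{2j}\ell_j^{-2}\zeta_I$ over the windows $I$, of all levels $j$, contained in $[r\Delta,(r+1)\Delta]$. Each $V^{(r)}$ is a function of the increments of $X$ on that interval. We first work under $\PP_0$, the law with $b=0$.

$\bullet$ \emph{Under $\PP_0$ the variables $\zeta_I$ are centred and orthogonal.} The paths $w^\pm$ are independent Brownian motions, so $\E_0[\zeta_I]=0$ by Lemma \ref{l:gradient}(ii). Windows with disjoint interiors give independent variables. In the remaining case, one window $I'$ is contained in a single step of a larger window $I$.

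Let $I'_-$ and $I'_+$ be the two open halves of $I'$, and let $\mathcal G$ be generated by the variables $X_s$, $s\notin I'_-\cup I'_+$. Given $\mathcal G$, the paths on $I'_-$ and $I'_+$ are independent Brownian bridges. By Lemma \ref{l:gradient}(ii), each product in $\zeta_{I'}$ consists of two factors, one for each bridge, and each factor has conditional mean zero.

In $\zeta_I$, the base point and both weights $\Gamma(w^\pm)$ are $\mathcal G$-measurable. The window $I'$ lies in at most one of the two short steps of $I$. We split the line integral over that step into its parts over $I'_-$, over $I'_+$ and over the rest. This writes $\zeta_I$ as a sum of three terms, each of which depends, given $\mathcal G$, on at most one of the two bridges. Hence $\E_0[\zeta_I\zeta_{I'}\mid\mathcal G]=0$.

$\bullet$ \emph{Second moment under $\PP_0$.} Let $H$ be the matrix of Lemma \ref{l:bessel}. For a window of level $j$,
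\[
\E_0[\zeta_I^2]=\sum_{\phi,\phi'}c_{j,\phi}c_{j,\phi'}H_{\phi\phi'}^2\le\sum_\phi c_{j,\phi}^2\sum_{\phi'}H_{\phi\phi'}^2\le C\sum_\phi c_{j,\phi}^2.
\]
If $\ell_j\le h_3$, then also $\ell_j\ge\varrho h_2$. The number of $q$ selected by the second term of \eqref{eq:weights} is then at most $\prod_i(2\ell_j/h_i+2)\le C\ell_j^2/(h_1h_2)$. There are $\varrho^{-2j}$ windows of level $j$ in $[0,\Delta]$. By orthogonality,
\[
\E_0\big[(V^{(0)})^2\big]\le\frac C{\ell_0^2}\sum_{j=0}^{j_*}\frac1{\ell_j^2}\sum_\phi c_{j,\phi}^2\le\frac C{\ell_0^2}\Big(\frac1{\ell_{j_*}^2}+\frac1{n\,h_1h_2}\Big).
\]
By \eqref{eq:n}, $\ell_{j_*}^2\ge c\,h_2h_3\ge c\,n\,h_1h_2$. Therefore
\[
\E_0\big[(V^{(0)})^2\big]\le Cs^2,\qquad\text{where }s^2:=\frac1{\ell_0^2\,n\,h_1h_2}\ge c.
\]

$\bullet$ \emph{One block under a general drift.} Let $\E_{b,x}$ denote the expectation for the process started at $x$, and let $\mathcal L$ be its Girsanov density on $[0,\Delta]$. As in \eqref{eq:girs}, $\E_{0,x}|\mathcal L-1|^p\le C_p\ell_0^p$ for all $p\ge2$. Since $V^{(0)}$ is centred when $b=0$, the function $g(x):=\E_{b,x}[V^{(0)}]$ satisfies
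\[
|g(x)|=\big|\E_{0,x}[(\mathcal L-1)V^{(0)}]\big|\le C\ell_0s.
\]
Under Wiener measure the $F_\phi$ have uniformly bounded eighth moments, so $\E_0[(V^{(0)})^4]\le T^C$. Also $\PP_{0,x}(\mathcal L>2)\le C_pT^{-\gamma p}$ for every $p$. By H\"older's inequality, for large $T$,
\[
\E_{b,x}\big[(V^{(0)})^2\big]\le2\,\E_0\big[(V^{(0)})^2\big]+\E_{0,x}\big[(V^{(0)})^2\mathcal L\,\1_{\mathcal L>2}\big]\le Cs^2.
\]

$\bullet$ \emph{Sum over the blocks.} The variables $V^{(r)}-g(X_{r\Delta})$ are martingale differences, so their sum has variance at most $Cms^2$. By Lemma \ref{l:basic}(ii),
\[
\Var_b\Big(\sum_{r<m}g(X_{r\Delta})\Big)\le\frac{Cm\|g\|_\infty^2}{\Delta}\le Cms^2.
\]
As $m\asymp T/\ell_0^2$, we get $\Var_b(V_T)\le Cs^2/m\le C/(Tnh_1h_2)$. In the sojourn regime this is at most $C\eps_T^2$, by \eqref{eq:balance} and \eqref{eq:n}.
\end{proof}

\subsection{Proof of Theorem \ref{th: upper}}\label{ss:final}

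\begin{proof}
Since $J$ is divergence free, \eqref{eq:sigmaJ} reads
\[
\tfrac12\sigma(b)=\sum_k\hat b(k)^\perp\cdot\overline{\hat J(k)}.
\]
We split the sum over $\cN_0$, $\cN_1$ and the complement of $\cN$. Recall that $\hat b(k)^\perp=\hat v(k)^\perp$. Lemma \ref{l:basic}(iv) gives $\sum_{k\notin\cN}|\hat b(k)|^2\le C\eps_T$. By the Cauchy--Schwarz inequality,
\[
\tfrac12\sigma(b)\le\|v\|_2\,\|J\|_{\cN_0}+\|v^\perp\|_{\cN_1}\|J\|_2+C\sqrt{\eps_T}\,\|J\|_2.
\]
Together with \eqref{eq:sigmaJ}, this yields
\begin{equation}\label{eq:split}
\sigma(b)\le C\big(\|J\|^2_{\cN_0}+\|v^\perp\|^2_{\cN_1}+\eps_T\big).
\end{equation}
In the volume regime $\cN_1$ is empty, and the theorem follows from \eqref{eq:split}, \eqref{eq:sigmaJ} and Proposition \ref{p:global}. In the sojourn regime, Propositions \ref{p:global}--\ref{p:var} and Chebyshev's inequality show that, with probability at least $1-\alpha$,
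\[
\tfrac12\|J\|^2_{\cN_0}+c\|v^\perp\|^2_{\cN_1}-C\ell_0\sigma(b)-C_\alpha\eps_T\le\hat\sigma_T\le C\sigma(b)+C_\alpha\eps_T.
\]
As $\ell_0\to0$, the conclusion follows from \eqref{eq:split}.
\end{proof}

\section{Proof of the lower bound stated in Section \ref{s:lower}}\label{s:plower}

We compare $b=0$ with a mixture of divergence free drifts. The key estimate is the second moment of the time spent in a thin box. It is a version of the computation in \cite[Proposition 2]{AG}. When $d=2$ we put $h_3:=1$.

\begin{lemma}\label{l:sojourn}
Let $Q\subset\T^d$ be a box with sides $h_1\le\dots\le h_d\le1$ and volume $|Q|$. For $T\ge1$,
\[
\E_0\Big[\Big(\int_0^T\1_Q(X_t)\,dt\Big)^2\Big]\le CT|Q|\Big(h_1h_2\big(1+\log(h_3/h_2)\big)+T|Q|\Big).
\]
\end{lemma}

\begin{proof}
By stationarity and the Markov property, the left hand side is at most
\[
2T|Q|\sup_x\int_0^TP_t(x,Q)\,dt,
\]
where $P_t$ is now the heat kernel of the torus. For $t\ge1$ we have $P_t(x,Q)\le C|Q|$. For $t\le1$ we have $P_t(x,Q)\le C\prod_{i\le3}\min(1,h_i/\sqrt t)$. We bound this product by $h_1/\sqrt t$ on $[0,h_2^2]$, by $h_1h_2/t$ on $[h_2^2,h_3^2]$, and by $h_1h_2h_3t^{-3/2}$ on $[h_3^2,1]$. The three integrals are at most $2h_1h_2$, $2h_1h_2\log(h_3/h_2)$ and $2h_1h_2$.
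\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

\begin{proof}
$\bullet$ \emph{Construction of the prior.} In this proof we replace each $h_i$ by $1/\lfloor1/h_i\rfloor$. This preserves the order of the $h_i$ and any equality between them, and changes each by a factor at most $2$. We tile $\T^d$ by boxes $Q$ with these sides, and denote by $z_Q$ the lower corner of $Q$. Fix a smooth nonzero function $\omega$ with compact support in $(0,1)$. Let $a:=a_0\sqrt{\eps_T}$, with $a_0>0$ small, and define
\[
\Psi_Q(x):=a\,h_1\prod_{i=1}^d\omega\Big(\frac{x_i-z_{Q,i}}{h_i}\Big),\qquad
g_Q:=\partial_2\Psi_Q\,\mathbf e_1-\partial_1\Psi_Q\,\mathbf e_2.
\]
For $\xi=(\xi_Q)$ with entries in $\{-1,1\}$, set $b_\xi:=\sum_Q\xi_Qg_Q$, extended periodically.

As $h_1\le h_2$, we have $|g_Q|\le Ca\1_Q$ and $\|\partial_i^rb_\xi\|_\infty\le Cah_i^{-r}$ for $r\le r_i+1$. Since $ah_i^{-\beta_i}\le a_0$, it follows that $b_\xi\in\Sigma$ when $a_0$ is small enough. Each $b_\xi$ is divergence free, so its invariant density is $1$. Looking at the second component,
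\begin{equation}\label{eq:sep}
\sigma(b_\xi)=2\|b_\xi\|_2^2\ge c\,a_0^2\,\eps_T.
\end{equation}

$\bullet$ \emph{Relative entropy.} Let $\bar\PP$ be the uniform mixture of the laws $\PP_{b_\xi}$. Put $Z_Q:=\int_0^Tg_Q(X_t)\cdot dX_t$ and $A_Q:=\int_0^T|g_Q(X_t)|^2dt$. The initial laws coincide and the supports of the $g_Q$ are disjoint. By Girsanov's theorem,
\[
\frac{d\bar\PP}{d\PP_0}=\prod_Q\cosh(Z_Q)\,e^{-A_Q/2}.
\]
We use $\log\cosh x\ge x^2/2-x^4/12$, the identity $\E_0Z_Q^2=\E_0A_Q$ and the Burkholder--Davis--Gundy inequality. They give
\[
\mathrm{KL}(\PP_0,\bar\PP)=\sum_Q\E_0\Big[\frac{A_Q}2-\log\cosh Z_Q\Big]\le\frac1{12}\sum_Q\E_0Z_Q^4\le C\sum_Q\E_0A_Q^2.
\]
There are $1/|Q|$ boxes, and $1+\log(h_3/h_2)\le C\Lambda_T$. By Lemma \ref{l:sojourn} and \eqref{eq:balance},
\[
\mathrm{KL}(\PP_0,\bar\PP)\le Ca^4\Big(T\Lambda_T\,h_1h_2+T^2\prod_{i=1}^dh_i\Big)\le Ca_0^4.
\]

$\bullet$ \emph{Conclusion.} We have $\sigma(0)=0$. By \eqref{eq:sep} and Pinsker's inequality,
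\[
\mathcal R_T(c\,a_0^2\,\eps_T)\ge1-\|\PP_0-\bar\PP\|_{TV}\ge1-Ca_0^2.
\]
It remains to choose $a_0$ so that $Ca_0^2\le\alpha$.
\end{proof}

\appendix
\section{Appendix: proof of technical results}

\begin{proof}[Proof of Lemma \ref{l:basic}]
For a bounded drift, the transition density has two-sided Gaussian bounds on bounded time intervals, with constants depending only on $d$, on the interval and on the bound for the drift \cite{Aro}. On the torus this gives $c\le p_1(x,y)\le C$. By Doeblin's theorem there is a unique invariant law, it satisfies $c\le\mu\le C$, and the total variation bound in (ii) holds. We can also write $P_1=c\,\Pi+(1-c)P'$, where $\Pi f=\int f\mu$ and $P'$ is a Markov kernel preserving $\mu$. Thus $P_1$ contracts centred functions in $L^2(\mu)$ by the factor $1-c$, which gives the covariance bound.

The class $\Sigma$ is bounded in $\mathcal C^{\gamma'}(\T^d)$ for $\gamma':=\min(\beta_1,1/2)$. The stationary equation $\Delta\mu=2\dv(b\mu)$ gives $\nabla\mu=2\nabla\Delta^{-1}\dv(b\mu)$. The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^p(\T^d)$, $1<p<\infty$, and on $\mathcal C^{\gamma'}(\T^d)$. The first property and the Sobolev embedding bound $\mu$ in $\mathcal C^{\gamma'}$. The second then bounds $\nabla\mu$ in $\mathcal C^{\gamma'}$. This proves (i).

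For smooth $b$, the reversed process has drift $-b+\nabla\log\mu=u-v$, see \cite{HP,JQQ}. In general, let $b_N\in\Sigma$ be mollifications of $b$, which converge uniformly to $b$. Their invariant densities are bounded in $\mathcal C^{1,\gamma'}$, so a subsequence converges in $\mathcal C^1$. By Girsanov's theorem the corresponding stationary laws converge in total variation on bounded time intervals. The limit is stationary with drift $b$, so the limiting density is $\mu$. The reversed drifts then converge uniformly to $u-v$, and (iii) follows.

Finally, the difference of $b$ of order $r_i+1$ with step $t\mathbf e_i$ is bounded by $C|t|^{\beta_i}$. By Parseval's identity,
\[
\sum_k|e^{2\pi\mathrm ik_it}-1|^{2r_i+2}|\hat b(k)|^2\le C|t|^{2\beta_i}.
\]
When $|k_i|>1/h$, the average of $|e^{2\pi\mathrm ik_it}-1|^{2r_i+2}$ over $t\in[0,h]$ is at least $c$. Averaging in $t$ proves (iv).
\end{proof}

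\end{document}
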